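\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathscr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[]{A bound for twistor spaces of algebraic dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a twistor space on $n\CP^2$ which contains an irreducible
fundamental divisor cannot have algebraic dimension two if $n>36$.
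So on such a space, two algebraically independent meromorphic functions
force a third one. We also determine, for every $n\ge5$, the structure of
the anti-canonical ring of a twistor space of algebraic dimension two which
has such a divisor: it is a polynomial ring, or the coordinate ring of a
one-parameter deformation of a rational double point.
\end{abstract}
\maketitle

\section{Introduction}

The algebraic dimension $a(X)$ of a compact complex manifold $X$ is the
largest number of algebraically independent meromorphic functions on $X$.
A threefold with $a(X)=2$ is bimeromorphic to an elliptic fibration over a
projective surface, called its algebraic reduction \cite{U75}.

Twistor spaces of self-dual metrics on the connected sum $n\CP^2$ are a rich
source of non-algebraic threefolds, and a basic problem about them is to
find which algebraic dimensions occur. On $4\CP^2$ the values $1,2,3$ all
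occur; the value two is due to Campana and Kreussler \cite{CK99}. For every
$n\ge5$ the values $0,1,3$ occur \cite{DF89,P92,LB91}. Honda \cite{Ho15}
found examples of algebraic dimension one whose algebraic reduction has
elliptic ruled surfaces or K3 surfaces as fibers.

The value two has turned out to be much more delicate. Write $F=K_Z^{-1/2}$
for the fundamental line bundle of a twistor space $Z$; members of $|F|$ are
called fundamental divisors. It was stated by Fujiki \cite{Fu04} that
$a(Z)=2$ occurs for every $n\ge5$, with $|F|$ a pencil. Honda and Kreussler
\cite{HK17} proved that this is impossible. Together with \cite{Kr99}, their
result gives
\begin{equation}\label{HK}
n\ge5,\quad a(Z)=2\quad\Longrightarrow\quad h^0(F)\le1,
\end{equation}
and they left the existence problem open. The natural place to look next is
among the twistor spaces which have a single smooth fundamental divisor $S$.
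The examples of \cite{Ho15} are of this kind, and they show that such spaces
can carry unexpected meromorphic functions for arbitrarily large $n$.
We prove that algebraic dimension two does not survive there.

\begin{theorem}\label{thm:main}
Let $Z$ be a twistor space on $n\CP^2$ which contains an irreducible
fundamental divisor. If $a(Z)=2$, then $n\le36$.
\end{theorem}

No symmetry of $Z$ is assumed, and no condition is put on the complex
structure of the divisor. On the way we obtain the following description,
which is valid for small $n$ as well.

\begin{theorem}\label{thm:ring}
Let $n\ge5$, and let $Z$ be a twistor space on $n\CP^2$ with $a(Z)=2$ which
contains an irreducible fundamental divisor $S=\{s=0\}$. Then
$R=\bigoplus_{m\ge0}H^0(mF)$ is finitely generated, and $R/(s)$ is a
polynomial ring in two variables or the coordinate ring of a rational double
point.
\end{theorem}

These results do not settle the whole existence problem. We do not treat the
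cases where $|F|$ is empty or consists of one reducible divisor. We also make
no claim about existence for $5\le n\le36$, and we do not expect the number
$36$ to be optimal.

Let us outline the proof. The starting point is that the twistor lines in $S$
force every real anti-canonical $\QQ$-divisor on $S$ to be log canonical
(Section 2). Through Kodaira's canonical bundle formula, this shows that the
base of the algebraic reduction is a compactification of an affine surface
$U$ of type $A$, $D$ or $E$, and it bounds the degrees of the Weierstrass
coefficients (Section 3). The Picard group of $Z$ has rank $n+1$. Apart from
$S$, it receives contributions from the Mordell--Weil group, from the class
group of $U$, and from reducible fibers. These are estimated in Section 4,
where the vanishing of $b_3(Z)$ plays an essential role. One case escapes
these estimates. In that case $Z$ has an anti-canonical pencil of non-normal
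elliptic surfaces, and in Section 5 we bound the number of its reducible
members. The idea of comparing the multiplicities of adjacent components of
an anti-canonical cycle, used at the very end, is taken from \cite{HK17}.

\section{Real anti-canonical divisors on the fundamental divisor}

Let $Z$ be a twistor space on $n\CP^2$ with $a(Z)>0$. Its real structure
$\sigma$ has no fixed point. A bar denotes the image under $\sigma$, and
twistor lines are always understood to be real. They have normal bundle
$\ms O(1)^{\oplus2}$, and $F$ has degree two on them. We use the following
known facts; see \cite{PP94} and \cite[\S\S1--3]{Kr98}.
\begin{itemize}
\item We have $H^1(\ms O_Z)=0$, $\Pic Z\simeq\ZZ^{n+1}$ and $b_3(Z)=0$.
The Euler number of $Z$ is $2n+4$.
\item A prime divisor $D$ has positive degree $d$ on twistor lines, and
$D+\ol D\in|dF|$. If $D$ is real, then $d$ is even and $D\in|(d/2)F|$.
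\item A real irreducible $S\in|F|$ is smooth. It is a blowup of
$\CP^1\times\CP^1$ compatible with a real structure without fixed point.
For one of the two induced maps $S\to\CP^1$, the real fibers are exactly the
twistor lines in $S$, and there is a circle of them.
\end{itemize}
Curves on $S$ are called horizontal or vertical with respect to this map.
A real divisor on $S$ has even degree on a twistor line.

From now on we assume that
\begin{equation}\label{single}
|F|\text{ consists of a single irreducible divisor }S=\{s=0\}.
\end{equation}
Then $S$ is real, and the sequence $0\to\ms O_Z\to F\to K_S^{-1}\to0$ gives
$H^0(K_S^{-1})=0$. For singularities of pairs we follow \cite{KM98}.

\begin{proposition}\label{prop:lc}
Let $\Theta$ be a real effective $\QQ$-divisor on $S$ with
$\Theta\sim_\QQ-K_S$. Then:
\begin{enumerate}
\item[\em (i)] any twistor line $L\subset S$ has coefficient at most $1/2$
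in $\Theta$;
\item[\em (ii)] the pair $(S,\Theta)$ is log canonical.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $L$ has coefficient $\theta>1/2$. Write
$$2(\Theta-\theta L)=G+\Xi_h+\Xi_v,$$
where $G$ is integral and effective, $\Xi_v$ is vertical with coefficients in
$[0,1)$, and $\Xi_h$ is horizontal and has a coefficient in $(0,1]$ along
each horizontal component of $\Theta$. All three are real. Put
$$M=-K_S-G\sim_\QQ K_S+\Xi_h+\Xi_v+2\theta L.$$
The number $M.L=\Xi_h.L-2$ is even and greater than $-2$, so $M.L\ge0$.
For a small rational $\epsilon>0$ we have
$$M-L\sim_\QQ K_S+\big((1-\epsilon)\Xi_h+\Xi_v\big)
+\big(\epsilon\Xi_h+(2\theta-1)L\big).$$
The first bracket has coefficients in $[0,1)$ and the second is nef and big.
The Kawamata--Viehweg theorem, which on a surface needs no normal crossing
assumption \cite{Sa84}, gives $H^1(M-L)=0$. So $H^0(M)$ maps onto
$H^0(M|_L)\ne0$. This contradicts $H^0(K_S^{-1})=0$, and proves (i).

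For (ii), let $\Theta_0$ be the image of $\Theta$ in $\CP^1\times\CP^1$.
It has bidegree $(2,2)$, and the two pairs are crepant. Suppose that the log
canonical threshold $c$ of $\Theta_0$ is less than one. As
$-(K+c\Theta_0)$ is ample, the non-klt locus of $c\Theta_0$ is connected
\cite[Theorem 5.48]{KM98}. Being real, it is not a point. Hence some curve has
coefficient greater than one in $\Theta_0$, and so does its conjugate.
This curve cannot be horizontal or a non-real fiber, because of the bidegree.
So it is a twistor line, contrary to (i).
\end{proof}

Let $\ms A$ be the ring of meromorphic functions on $Z$ which are holomorphic
outside $S$. For $\varphi\in\ms A$ let $\deg\varphi$ be the order of its pole
along $S$. Thus
$$H^0(mF)=\{s^m\varphi\mid\varphi\in\ms A,\ \deg\varphi\le m\},
\qquad R/(s)=\gr\ms A.$$
Fix a meromorphic 3-form $\Omega$ with divisor $-2S$. By a \emph{divisor over
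$Z$} we mean a prime divisor on a smooth modification of $Z$.

\begin{proposition}\label{prop:ineq}
Let $E$ be a divisor over $Z$ whose image lies in $S$. Then for any
non-constant real $\varphi\in\ms A$,
$$1+\ord_E\Omega\ \ge\ \frac{\ord_E\varphi}{\deg\varphi}.$$
\end{proposition}

\begin{proof}
Write the divisor of $\varphi$ as $Y-mS$, where $m=\deg\varphi$. The pair
$(S,\frac1mY|_S)$ is log canonical by Proposition \ref{prop:lc}. By inversion
of adjunction along the smooth hypersurface $S$, which in the analytic
setting follows from the Ohsawa--Takegoshi theorem \cite[\S2]{DK01}, the pair
$(Z,S+\frac1mY)$ is log canonical near $S$. Since
$S+\frac1mY=2S+\frac1m(Y-mS)$, the log discrepancy of $E$ for this pair is
$1+\ord_E\Omega-\frac1m\ord_E\varphi$.
\end{proof}

If the image of $E$ does not lie in $S$, then of course
$1+\ord_E\Omega>0$.

\section{Structure of the algebraic reduction}

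In the rest of the article $Z$ satisfies the assumptions of Theorem
\ref{thm:ring}. By \eqref{HK}, the condition \eqref{single} holds.

\subsection{A model of the base}
Let $\ms M$ be the field of meromorphic functions on $Z$. Take a holomorphic
model $f:Z'\to B$ of the algebraic reduction, where $Z'$ is a smooth
modification of $Z$, and $B$ is a smooth projective surface with a real
structure and with function field $\ms M$. A general fiber of $f$ is an
elliptic curve, and every line bundle on $Z'$ has degree zero on it
\cite[\S12]{U75}. So no divisor over $Z$ dominates $B$, and general fibers may
be regarded as curves in $Z\setminus S$.

By the flattening theorem \cite{Hi75}, any divisor $E$ over $Z$ is mapped onto
a curve in some blowup of $B$. Hence
$$\ord_E|_{\ms M}=e_E\,w_E$$
for a positive integer $e_E$ and a divisorial valuation $w_E$ of $\ms M$.
We say that $E$ lies over $w_E$, and we identify a curve with its valuation.
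We choose $B$ so that $w_D$ is a curve on $B$ for every prime divisor
$D\subset Z$. We put $T=w_S$ and $e=e_S$.

For a prime divisor $D\ne S$ of $Z$, there is a real function
$\varphi_D\in\ms A$ whose zero divisor is the reduced divisor $D\cup\ol D$.
This has the following consequences.
\begin{itemize}
\item The ring $\ms A_\RR$ of real elements of $\ms A$ is factorial, with
prime elements $\varphi_D$.
\item We have $e_D=1$, $w_D(\varphi_D)=1$ and $w_D\ne T$.
\item No prime divisor of $Z$ other than $D$ and $\ol D$ lies over $w_D$.
\end{itemize}

\begin{lemma}\label{lem:base}
There is a normal compact surface $B_0$, bimeromorphic to $B$, whose curves
are exactly the $w_D$ with $D\subset Z$. For Mumford's intersection pairing,
$T$ is positive on every curve of $B_0$.
\end{lemma}

\begin{proof}
Only finitely many curves on $B$ are not of the form $w_D$. If their
intersection matrix is not negative definite, they support a non-zero
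effective nef divisor $G$. Take an ample $H$ such that $H-K_B$ is ample.
By Riemann--Roch, $h^0(H+jG)\to\infty$ as $j\to\infty$. But all the spaces
$H^0(H+jG)$ embed into $H^0(Z,\ms O(H_Z))$, where $H_Z$ is the image of $f^*H$
in $Z$. This is absurd. So these curves can be contracted, by Grauert's
criterion, and this gives $B_0$.

The functions $\varphi_D$ show that $C+\ol C$ is $\QQ$-linearly equivalent to
a positive multiple of $T$ for any curve $C\subset B_0$. The image of a real
ample divisor of $B$ has positive square. Hence $T^2>0$, and then $T.C>0$.
\end{proof}

Put $U=B_0\setminus T$. Then $\ms A$ is the ring of rational functions regular
on $U$. Multiplying a real rational 2-form by powers of the $\varphi_D$, we
get a 2-form $\omega$ whose divisor on $B_0$ is $-(\kappa+1)T$ for some
integer $\kappa$.

\subsection{The Weierstrass coefficients}
Write $\Omega=\eta\wedge f^*\omega$. Then $\eta$ defines a non-zero holomorphic
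1-form on a general fiber of $f$. Let $g_2,g_3$ be the Weierstrass invariants
of its period lattice, and put $\Delta=g_2^3-27g_3^2$.

These functions belong to $\ms M$. Indeed, near a general point of any curve
in $B$, the map $f$ acquires a section after a ramified base change. An
elliptic fibration with a section is bimeromorphic to a Weierstrass fibration
\cite[Theorem 2.1]{Na88}. So $g_2,g_3$ are meromorphic outside a finite set,
hence everywhere.

For a divisorial valuation $w$ of $\ms M$ we put
\begin{equation}\label{ell}
\ell(w)=1+w(\omega)-\min\Big\{\frac{w(g_2)}4,\frac{w(g_3)}6\Big\}.
\end{equation}
The next lemma is a form of Kodaira's canonical bundle formula.

\begin{lemma}\label{lem:kod}
The number $\ell(w)$ is the minimum of $(1+\ord_E\Omega)/e_E$, taken over all
divisors $E$ over $Z$ which lie over $w$.
\end{lemma}

\begin{proof}
Realize $w$ as a curve on $B$, and take a small disk with coordinate $t$
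transversal to it at a general point. Its inverse image $X$ is a smooth
elliptic surface. The form $\Omega$ induces a 2-form $\Omega_X$ having the same
orders along the components of the central fiber. The expression \eqref{ell}
is independent of the choice of the 2-form $\omega$, and both numbers in the
lemma increase by one if $\Omega$ is multiplied by $t$. So we may assume that
$w(\omega)=0$ and that $\Omega_X$ generates $f_*K_X$.

Then $g_2,g_3$ are the coefficients of a minimal Weierstrass equation for the
Jacobian. On the relatively minimal model, $\Omega_X$ has no zero unless the
central fiber is multiple; along a fiber of multiplicity $j$ it vanishes to
order $j-1$ \cite[V.12]{BHPV}. In the multiple case both numbers equal one.
Otherwise the minimum is the log canonical threshold of the fiber. For the
types $I_b$, $II$, $III$, $IV$, $I_b^*$, $IV^*$, $III^*$, $II^*$ it is
$1,\frac56,\frac34,\frac23,\frac12,\frac13,\frac14,\frac16$ respectively,
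in agreement with \eqref{ell}.
\end{proof}

If some element of $\ms A$ has a pole at $w$, then every $E$ over $w$ has its
image in $S$. So for such $w$, Proposition \ref{prop:ineq} gives
\begin{equation}\label{star}
\ell(w)\ \ge\ \frac{w(\varphi)}{\deg\varphi}
\qquad\text{for all non-constant }\varphi\in\ms A_\RR.
\end{equation}

\begin{proposition}\label{prop:plt}
Put $h=e\kappa$. Then:
\begin{enumerate}
\item[\em (i)] The functions $g_2,g_3$ belong to $\ms A$, and they form a
minimal Weierstrass pair along every curve in $U$. Each prime divisor $D\ne S$
of $Z$ gives components of the relatively minimal fiber over a general point
of $w_D$.
\item[\em (ii)] We have $\max\{\frac14\deg g_2,\frac16\deg g_3\}=h-1$, and
$h\ge2$.
\item[\em (iii)] The surface $B_0$ is projective, $T$ is ample, and $(B_0,T)$
is purely log terminal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w(T)\ge0$ be the coefficient of $w$ in Mumford's pullback of $T$.
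For $\varphi\in\ms A$ we have $w(\varphi)\ge-w(T)\deg\varphi/e$, with strict
inequality if the zero curve of $\varphi$ contains the center of $w$ on $B_0$.
If $w\ne T$, some $\varphi_D$ has this property. So Proposition
\ref{prop:ineq}, the remark after it, and Lemma \ref{lem:kod} give
\begin{equation}\label{strict}
\ell(w)+w(T)/e>0\qquad(w\ne T).
\end{equation}

Let $w=w_D$ be a curve in $U$. Then $\ell(w)>0$ by \eqref{strict}, and
$\ell(w)\le1$ by taking $E=D$. As $w(\omega)=0$, this proves the first
statement of (i). Hence, in the notation of the last proof, $\Omega_X$
generates $f_*K_X$. The fiber is not multiple, because $e_D=1$. So $\Omega_X$
vanishes exactly on the curves which are contracted in the relatively minimal
model. Since $\Omega$ does not vanish on $D$, we get (i).

By \eqref{star} and the choice $E=S$ we have $\ell(T)=-1/e$. This is the
equality in (ii). In particular $h\ge1$. Suppose $h=1$. Then $g_2,g_3$ are
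constant. The form $f^*\omega$ is holomorphic on $Z\setminus S$ and has a pole
of order $h+1=2$ along $S$. So the vector field $\xi$ defined by
$\iota_\xi\Omega=f^*\omega$ is holomorphic on $Z$. It is tangent to the fibers
and $\eta(\xi)=1$, so it generates an action of a compact complex torus.
Since the Euler number of $Z$ is not zero, there is a fixed point. But a
compact complex torus acts trivially on all jets at a fixed point. This
contradiction proves (ii).

Since $K_{B_0}+T=-\kappa T$, the log discrepancy of $w\ne T$ for $(B_0,T)$ is
$1+w(\omega)+\kappa w(T)$. By (ii), the minimum in \eqref{ell} is at least
$-(h-1)w(T)/e$. So this log discrepancy is at least $\ell(w)+w(T)/e$, which is
positive. Hence $(B_0,T)$ is purely log terminal and $B_0$ has quotient
singularities \cite[\S4.1]{KM98}. Finally $T$ is ample by Lemma
\ref{lem:base} and the Nakai--Moishezon criterion.
\end{proof}

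\subsection{The anti-canonical ring}
\begin{proof}[Proof of Theorem \ref{thm:ring}]
By Proposition \ref{prop:plt}, $T$ is smooth. At a singular point $p_i\in T$ of
$B_0$, the pair is the quotient of $\CC^2$ with a coordinate axis by a cyclic
group of some order $r_i$ acting freely outside the origin. The
$\QQ$-divisor $N=T|_T$ has denominator $r_i$ at $p_i$, and adjunction gives
$$K_T+\sum_i(1-1/r_i)p_i\sim-\kappa N.$$
In particular $T\simeq\CP^1$. As $-K_{B_0}$ is ample, the Kawamata--Viehweg
theorem gives $H^1(B_0,jT)=0$ for $j\ge0$. Therefore
$$\gr\ms A=\bigoplus_{j\ge0}H^0(T,\lfloor jN\rfloor),$$
where the $j$-th summand has degree $ej$. By Watanabe's criteria \cite{W81},
the above linear equivalence says that this normal graded ring is Gorenstein
with $a$-invariant $-e\kappa=-h$, and its singularity is rational because
$-h<0$. A rational Gorenstein surface singularity is a smooth point or a
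rational double point. Lifting generators, we see that $R$ is finitely
generated.
\end{proof}

We now use the weighted homogeneous normal forms of rational double points,
and regard a smooth point as type $A_0$. The ring $\ms A$ has generators
$y,u,v$ with one relation, whose leading part is such a normal form. Every
element of degree $d$ is a polynomial in $y,u,v$ of weighted degree at most
$d$. After the usual removal of lower terms, we are in one of the following
cases.
$$
\begin{array}{c|c|c}
\text{type}&\text{equation of }U&(\deg y,\deg u,\deg v)\\ \hline
A_\mu\ (\mu\ge0)&uv=p(y)&(h,\ m,\ (\mu+1)h-m)\\
D_\mu\ (\mu\ge4)&v^2+yu^2+bu+p(y)=0&(2,\mu-2,\mu-1)h\\
E_6,E_7,E_8&v^2+u^3+p_1(y)u+p_2(y)=0&(3,4,6)h,\ (4,6,9)h,\ (6,10,15)h
\end{array}
$$
In type $A_\mu$ the polynomial $p$ has degree $\mu+1$, and we arrange that
$m=\deg u\le\deg v$. In this type we may take $\omega=du\wedge dy/u$, since
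the units of $\ms A$ are constant.

\begin{lemma}\label{lem:real}
In type $A_\mu$, suppose $\deg u<\deg v$. Then $y,u,v$ can be chosen real, and
$\mu\le1$.
\end{lemma}

\begin{proof}
For $\mu=0$ take real generators $u,v$ and put $y=uv$. Let $\mu\ge1$, and let
$\mathfrak m$ be the maximal homogeneous ideal of $\gr\ms A$. The lines spanned
by $u$ and by $v$ in $\mathfrak m/\mathfrak m^2$ are real. For $\mu=1$ this is
because the three degrees are distinct. For $\mu\ge2$ it is because $uv$ is
the quadratic part of the relation, and its two factors have different
degrees.

Choose real generators accordingly. For reasons of degree, the relation has
the form $v(u+q_0(y))+q_1(u,y)=0$. Replace $u$ by $u+q_0$, and then absorb
into $v$ the terms of $q_1$ which are divisible by $u$. This gives $uv=p(y)$
over $\RR$. The element $u$ is irreducible, as its leading term is not in
$\mathfrak m^2$. So it is prime in $\ms A_\RR$, and $\RR[y,v]/(p)$ is a domain.
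Hence $p$ has degree at most two.
\end{proof}

In type $A_\mu$ we have $\ms A\subset\CC[u^{\pm1},y]$. The function $\deg$ is
the weighted degree on this ring, because the leading terms of $u$ and $y$ are
algebraically independent. Write $\deg_y$ for the degree in $y$, and put
$$\rho=\max\Big\{\frac{\deg_yg_2}4,\frac{\deg_yg_3}6\Big\}.$$
Checking on the generators, we find
\begin{equation}\label{degy}
\deg_y\varphi\le\frac{\mu+1}{\deg v}\deg\varphi\le\frac2h\deg\varphi
\qquad(\varphi\in\ms A).
\end{equation}
In particular $\rho<2$. The valuation $w_\infty=-\deg_y$ has
$\ell(w_\infty)=\rho-1$. Applying \eqref{star} to $\varphi=u\ol u$, we obtain
\begin{equation}\label{rho}
\rho\ge1-1/h>0,\qquad\text{and}\quad\rho\ge1\text{ if $u$ is real}.
\end{equation}

\section{Estimate of the Picard number}

Let $J$ be the elliptic curve over $\ms M$ with invariants $g_2,g_3$. We call
a curve in $U$ \emph{split} if two distinct prime divisors of $Z$ lie over it.
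These are then conjugate, so a split curve $C$ is real and has a reduced
equation $\varphi_C\in\ms A_\RR$. By Proposition \ref{prop:plt} (i), the
relatively minimal fiber over a general point of $C$ is reducible. So $\Delta$
vanishes at least doubly along $C$, and
\begin{equation}\label{split}
\prod_{C\text{ split}}\varphi_C^2\ \text{ divides }\ \Delta,
\qquad\deg\Delta\le12h-12.
\end{equation}
Let $r$ be the number of split curves.

\begin{lemma}\label{lem:rank}
We have $n\le\rk J(\ms M)+\rk\Cl(U)+r$.
\end{lemma}

\begin{proof}
A line bundle $\ms L$ on $Z$ has degree zero on general fibers. By Abel's map
it defines a holomorphic section of $J$ over a Zariski open subset of $B$.
Wherever $f$ has a local section $\Sigma$, this is the difference of the
meromorphic section cut out by $f_*\ms L(\Sigma)$ and $\Sigma$. So it is
meromorphic on $B$, by the argument used for $g_2,g_3$. We obtain a
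homomorphism $\Pic Z\to J(\ms M)$.

If $\ms L$ is in the kernel, then $f_*\ms L$ has rank one, so $\ms L$ has a
non-zero meromorphic section. Hence the kernel is generated by divisors.
Since $e_D=1$ for $D\ne S$, the group of divisors of $Z$ is generated by $S$,
the pullbacks of the divisors of $U$, and one divisor over each split curve.
So the kernel has rank at most $1+\rk\Cl(U)+r$.
\end{proof}

\subsection{The Mordell--Weil group}
\begin{proposition}\label{prop:MW}
We have $\rk J(\ms M)\le18$.
\end{proposition}

\begin{proof}
Consider an elliptic surface with a section over a curve of genus $g$, with
$\chi=\chi(\ms O)>0$. By the Shioda--Tate formula, its Mordell--Weil rank is at
most $h^{1,1}-2=10\chi+2g-2$. We apply this to the restriction of $J$ to the
geometric generic member $\Phi$ of a pencil on $U$. By Proposition
\ref{prop:plt} (i), $\chi$ is the sum of the numbers
$$\Big\lceil\max\{-\tfrac14\ord_xg_2,\,-\tfrac16\ord_xg_3\}\Big\rceil$$
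over the points $x$ at infinity of $\Phi$.

In type $A$ we use the pencil given by $u$. Then $\Phi$ is the $y$-line, and
$\chi=\lceil\rho\rceil\in\{1,2\}$.

In types $D$ and $E$ we use the pencil given by $y$. Recall that
$\deg g_2<4h$ and $\deg g_3<6h$. Assume first that $g_2,g_3$ are not both in
$\CC[y]$. In type $D$, the curve $\Phi$ is a conic with two points at
infinity, and $g_2,g_3$ have degrees at most $1,2$ in $(u,v)$. So
$\chi\in\{1,2\}$. In type $E$, the curve $\Phi$ is a Weierstrass cubic,
$g_2\in\CC[y]$, and $g_3$ is linear in $u$ and free of $v$. So $\chi=g=1$.

Finally let $g_2,g_3\in\CC[y]$. They are not both constant, since $h\ge2$.
So they define a rational elliptic surface over the $y$-line, and
$J(\CC(y))$ has rank at most $8$. The quotient $J(\ms M)/J(\CC(y))$ embeds
into the group of homomorphisms from the Jacobian of $\Phi$ to $J$, which has
rank at most $2$.
\end{proof}

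\subsection{The class group of the base}
\begin{proposition}\label{prop:Cl}
We have $\rk\Cl(U)\le\min\{\mu,13\}$, where $\mu$ is the index of the type.
\end{proposition}

\begin{proof}
The surface $U$ is a fiber of a $\CC^*$-equivariant deformation of a
singularity with Milnor number $\mu$. So $\rk\Cl(U)\le b_2(U)\le\mu$.
We may therefore assume $\mu\ge14$, so that the type is $A$ or $D$. By Lemma
\ref{lem:real} and the table, $u$ and $v$ have degree greater than $6h$.
Hence $g_2,g_3\in\CC[y]$, and $\Delta$ has at most $11$ roots in type $A$ and
at most $5$ in type $D$.

The map $y:U\to\CC$ is a fibration by affine conics. If it has $q$ reducible
fibers, then $\rk\Cl(U)=q-1$ in type $A$, and $\rk\Cl(U)\le q$ in type $D$.
So it suffices to show that there cannot be four reducible fibers over points
where $\Delta\ne0$, and $y\ne0$ in type $D$.

Suppose there are four such points. Take a simply connected domain
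$W\subset\CC$ which contains them, and which contains no root of $\Delta$, no
other critical value of $y$, and in type $D$ not the origin. Then $y^{-1}(W)$
has the form $u'v'=p_0(y)$, where $p_0$ has four distinct zeros. The second
homology of its minimal resolution is a negative definite root lattice of type
$A$, and the orthogonal complement of the exceptional curves has rank three.

Since $e_D=1$ for $D\ne S$, the map $f$ has local sections at all but finitely
many points of $U$. Remove these points and the singular points from
$y^{-1}(W)$, and call the result $U'$. The links of the removed points are
rational homology spheres. So $H_2(U',\QQ)$ contains a 3-dimensional subspace
on which the intersection form is negative definite.

The local sections identify $f$ bimeromorphically with the smooth Weierstrass
fibration defined by $g_2,g_3$. Two such identifications differ by translation
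by a meromorphic section, and this section is holomorphic because the fibers
contain no rational curve. By gluing we get a smooth elliptic fibration
$X\to U'$. Its period lattices come from $W$, so it is a principal
$\RR^2/\ZZ^2$-bundle. Its Euler class imposes two linear conditions on
$H_2(U')$. Hence there is a closed connected oriented surface
$\Sigma\subset U'$ with $\Sigma^2\ne0$, over which the bundle is trivial.
The products of $\Sigma$ with the two circle factors of the torus are
3-cycles in $X$, and their intersection number is $\pm\Sigma^2$.

By Proposition \ref{prop:plt} (i), the natural meromorphic map
$X\dashrightarrow Z$ contracts no divisor. So it is an open embedding outside
an analytic set of complex codimension at least two. The two 3-cycles can be
moved off this set. They then give 3-cycles in $Z$ with non-zero intersection
number, contrary to $b_3(Z)=0$.
\end{proof}

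\subsection{The number of split curves}
\begin{proposition}\label{prop:r}
We have $\rk\Cl(U)+r\le18$, unless the type is $A_0$ or $A_1$, the functions
$y,u$ can be taken real, and
\begin{equation}\label{exc}
\deg u=2,\qquad\deg_yg_2=4,\qquad\deg_yg_3=6,\qquad\deg_y\Delta<12.
\end{equation}
\end{proposition}

\begin{proof}
If the type is neither $A_0$ nor $A_1$, every non-constant element of $\ms A$
has degree at least $h$, by Lemma \ref{lem:real} and the table. Then $r\le5$
by \eqref{split}, and Proposition \ref{prop:Cl} finishes the proof.

Let the type be $A_0$ or $A_1$. Then $\rk\Cl(U)\le1$, and $m=\deg u$ is the
least degree of a non-constant element. If $h<3m$, then $r\le17$ by
\eqref{split}. So assume $h\ge3m$. Then $\deg v\ge\frac23(\mu+1)h>m$, and we
take $y,u,v$ real. From \eqref{degy} and \eqref{rho} we get
$$1\le\rho<3/2.$$
Put $d=\deg_y\Delta$, so that $d\le12\rho$. By \eqref{split}, at most $d/2$
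split curves have $\deg_y\varphi_C>0$. Any other split curve has an equation
$u-\lambda$ with $\lambda\in\RR$.

Suppose $d=12\rho$, so that $12\le d\le17$. Let $u^iy^d$ be a monomial of
$\Delta$. In an element of $\ms A$ the coefficient of $u^{-j}$, $j>0$, is
divisible by $p(y)^j$. Hence $i\ge-d$. On the other hand $im+dh<12h$, which
gives $i<12-d$. So the coefficient of $y^d$ in $\Delta$ has at most $11$
non-zero roots, counted with multiplicity. Each split curve $u=\lambda\ne0$
gives a multiple root. Thus $r\le8+5+1$.

Suppose $d<12\rho$. Then the leading terms in $y$ of $g_2^3$ and $27g_3^2$
cancel. This forces $2\rho\in\ZZ$, so $\rho=1$, and the leading terms of
$g_2,g_3$ are $3q^2y^4$, $q^3y^6$ for some $q\in\CC[u^{\pm1}]$. Let $i$ be the
highest exponent of $u$ in $q$. From $\deg g_2\le4h-4$ we get $im\le-2$.
Now take the monomial valuation with $w(u)=-1$ and $w(y)=-j$, where $j\gg0$.
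Then $1+w(\omega)=-j$, so $\ell(w)=i/2$. By \eqref{star} with $\varphi=u$ we
get $im\ge-2$. Hence $m$ divides $2$. Since $m\ne1$ by \eqref{single}, we have
\eqref{exc}.
\end{proof}

\section{Reducible members of an anti-canonical pencil}

In this section we assume that we are in the exceptional case of Proposition
\ref{prop:r}. Write $u=\phi/s^2$ with $\phi\in H^0(2F)$, and put
$$Y_\lambda=\{\phi=\lambda s^2\}\quad(\lambda\in\CC),\qquad
\Theta=\tfrac12Y_\lambda|_S,\qquad t=1/y.$$
The $\QQ$-divisor $\Theta$ is real and independent of $\lambda$. We call
$\lambda\in\RR$ a \emph{split value} if $Y_\lambda=D+\ol D$ for a non-real
prime divisor $D$. Our aim is:

\begin{proposition}\label{prop:eleven}
There are at most $11$ split values.
\end{proposition}

\subsection{The double curve of the pencil}
The 3-form $\Omega/(u-\lambda)$ has divisor $-Y_\lambda$. Its residue
$\Omega_\lambda$ generates the dualizing sheaf of $Y_\lambda$.

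Let $\lambda$ be general. Then $Y_\lambda$ is irreducible, and
$\Omega_\lambda$ is a constant multiple of $\eta\wedge dy$. The general fibers
of $y$ on $Y_\lambda$ are elliptic curves disjoint from $S$. So $y$ is a
holomorphic elliptic fibration on any resolution $\widetilde Y_\lambda$.
Consider its relatively minimal model. By the proof of Proposition
\ref{prop:plt} (i), $\Omega_\lambda$ has no zero or pole on it over finite $y$.
By \eqref{exc}, the fiber over $y=\infty$ is a possibly multiple fiber of type
$I_b$ with $1\le b\le12$. Since $\ell(w_\infty)=0$, the form $\Omega_\lambda$
has a simple pole along the underlying cycle.

Blowing up a node of the cycle adds a polar curve, along which the order of
$t$ is the sum of its orders along the two branches. Other blowups add no
polar curve. Hence:
\begin{itemize}
\item[($*$)] For general $\lambda$, the polar curve of $\Omega_\lambda$ on
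$\widetilde Y_\lambda$ is a cycle of rational curves on which $t$ vanishes.
It has at most $12$ nodes at which $t$ has the same order along both branches.
\end{itemize}

Let $C$ be the union of the curves in $S$ along which $\phi$ has multiplicity
at least two in $Z$. These are the curves in $S$ along which $Y_\lambda$ is
singular, for any $\lambda$.

\begin{lemma}\label{lem:chain}
The curve $C$ is a non-empty chain $C_1+\dots+C_k$ of smooth rational curves,
each having coefficient one in $\Theta$. We have $(\Theta-C_j).C_j=2$, and
each point of $C_j$ contributes at most $1$ to this number.
\end{lemma}

\begin{proof}
Take a general real $\lambda$. The image in $Z$ of the cycle in ($*$) is
connected, real, and contained in $S$. So it is not a point. On the
normalization of $Y_\lambda$, the polar divisor of $\Omega_\lambda$ is the
conductor. Hence this image is $C$.

Clearly $\Theta\ge C$, and the coefficients are exactly one by Proposition
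\ref{prop:lc}. If $C$ had positive arithmetic genus, then $K_S+C$ would be
effective. Since $K_S+C\sim_\QQ C-\Theta$, we would get $C\in|K_S^{-1}|$,
which is impossible. So $C$ is a tree of smooth rational curves. Adjunction
gives $(\Theta-C_j).C_j=2$, so the tree is a chain. The local bound is
adjunction for the log canonical pair $(S,\Theta)$.
\end{proof}

Let $Z_1\to Z$ be the blowup of $C$. Let $E=E_1+\dots+E_k$ be the exceptional
divisor, and let $S_1$ and $Y'_\lambda$ be the strict transforms of $S$ and
$Y_\lambda$. Put $\Gamma_\lambda=Y'_\lambda\cap E$. Locally the ideal of $C$ is
$(s,c)$; at a node we take coordinates $(x,x',s)$ with $c=xx'$. As $C$ is a
local complete intersection, we can write
$$\phi=\alpha c^2+\beta cs+\gamma s^2.$$
On $Z_1\setminus S_1$ we have the function $\zeta=c/s$, and
$u=\alpha\zeta^2+\beta\zeta+\gamma$. So $\Gamma_\lambda\to C$ is defined by a
quadratic equation with discriminant
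$$\delta_\lambda=\big(\beta^2-4\alpha(\gamma-\lambda)\big)|_C.$$
The divisor of $\alpha|_C$ is $2(\Theta-C)|_C$. By Lemma \ref{lem:chain}, its
points have multiplicity at most two, they are not nodes, and they lie on
$C_1\cup C_k$. Its degree is $2$ on each of $C_1,C_k$ if $k>1$, and it is $4$
if $k=1$.

We call a node $z$ of $C$ \emph{critical for $\lambda$} if $\gamma(z)=\lambda$.
This means that $Y'_\lambda$ passes through the singular point
$x=x'=s=\zeta=0$ of $Z_1=\{xx'=\zeta s\}$ over $z$. We then call that point a
critical point of $\Gamma_\lambda$. Each node is critical for exactly one
value.

For $\lambda_1\in\CC$ and a small disk $\DD$ around it, let
$\ms G\subset\ms Y\subset Z_1\times\DD$ be the families formed by
$\Gamma_\lambda\subset Y'_\lambda$. Put $\tau=\lambda-\lambda_1$.

\begin{lemma}\label{lem:family}
There is a set $\Lambda\subset\CC$ of at most $8$ points with the following
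property. If $\lambda_1\notin\Lambda$, then at each point of
$\Gamma_{\lambda_1}$ one of the following holds.
\begin{enumerate}
\item[\em (a)] Both $\ms Y$ and $\ms G$ are smooth over $\DD$.
\item[\em (b)] The pair $(\ms Y,\ms G)$ is the product of $\DD$ and
$(\{XX'=W^\nu\},\{W=0\})$ for some $\nu\ge1$.
\item[\em (c)] The point is critical. In the coordinates $(x,x',s,\tau)$ we
have $\ms Y=\{xx'=\zeta s\}$ and $\ms G=\{s=xx'=0\}$, where $\zeta$ is
holomorphic and $\zeta(0,0,0,\tau)$ has a simple zero at $\tau=0$.
\end{enumerate}
In particular $\Gamma_{\lambda_1}$ is a cycle of rational curves.
\end{lemma}

\begin{proof}
Write $\delta_\lambda=4\alpha(\lambda-\lambda_0)$. Here $\lambda_0$ is the
critical value of $u$ on the fibers of $E\setminus S_1\to C$. It is a
meromorphic function on $C$, holomorphic where $\alpha\ne0$. So it takes one
and the same value at all nodes and on all $C_j$ with $1<j<k$. If $k>1$, we
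put this value in $\Lambda$. For any other $\lambda_1$, (a) holds over the
smooth points of $C$ lying on these $C_j$. Over a node, the equation
$u=\lambda$ has two simple roots $\zeta$ and can be solved for $\zeta$.
A non-zero root gives (b) with $\nu=1$, and a zero root gives (c).

On an end component, the $\delta_\lambda$ form a pencil of binary forms of
degree $d\in\{2,4\}$, whose fixed zeros are at most double. Put in $\Lambda$
the values for which $\delta_\lambda$ vanishes identically, or for which a
moving zero meets another zero. By the Hurwitz formula there are at most $2d-2$
of these. For any other value, (a) holds over the remaining points of $C$,
except over the fixed double zeros. There are at most two such zeros on $C$.

At a fixed double zero, $\alpha|_C$ vanishes doubly and $\beta$ vanishes. Use
coordinates $(x,c,s_1)$ on $Z_1$, where $s=cs_1$ and $E=\{c=0\}$. By the Morse
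lemma in the variable $x$, the equation of $Y'_\lambda$ becomes
$$x^2+\psi_0(c)+\psi_1(c)s_1+\big(\psi_2(c,s_1)-\lambda\big)s_1^2=0,
\qquad\psi_0(0)=\psi_1(0)=0.$$
The value $\psi_2(0,0)$ has already been excluded. The functions
$\psi_0,\psi_1$ are not both identically zero, since otherwise $x=s_1=0$ would
give one more component of $C$. The Morse lemma in $s_1$ now brings the
equation to the form
$$XX'=\psi_0(c)-\frac{\psi_1(c)^2}{4(\psi_2(0,0)-\lambda)}\big(1+O(c)\big).$$
The right side has order $\nu=\min\{\ord\psi_0,2\ord\psi_1\}$, except for at
most one $\lambda$. We add that value to $\Lambda$ and obtain (b).

In total $|\Lambda|\le1+2+2+2$ if $k>1$, and $|\Lambda|\le6+2$ if $k=1$.
In all three cases $\ms G\to\DD$ is a locally trivial family of nodal curves.
For general $\lambda$, the form $\Omega_\lambda$ has a simple pole along
$\Gamma_\lambda$, and so $\Gamma_\lambda$ is obtained from the cycle in ($*$)
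by contracting chains. This proves the last statement.
\end{proof}

\subsection{Degeneration to a reducible member}
\begin{lemma}\label{lem:two}
Let $\lambda_1\notin\Lambda$ be a split value. Then exactly two nodes
$z,\ol z$ of $C$ are critical for $\lambda_1$. The two critical points divide
$\Gamma_{\lambda_1}$ into two arcs, and $\sigma$ exchanges these arcs.
\end{lemma}

\begin{proof}
Write $Y_{\lambda_1}=D+\ol D$. At a non-critical point of $\Gamma_{\lambda_1}$
the surface $Y'_{\lambda_1}$ is normal. So each connected component of the
complement of the critical points in $\Gamma_{\lambda_1}$ lies on exactly one
of the strict transforms of $D$ and $\ol D$. Therefore no such component is
real. In particular there is a critical node $z$, and $\ol z$ is critical too.
It remains to show that there is no other.

The divisor $Y_{\lambda_1}$ has multiplicity at least three at $z$, and at
least two at every point of $C$. Let $L$ be the twistor line through $z$ and
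$\ol z$. Since its normal bundle is $\ms O(1)^{\oplus2}$, there is a small
deformation of $L$ through $z$ and any given point of $C$ near $\ol z$.
As $Y_{\lambda_1}.L=4<3+2$, all these curves, including $L$, lie in
$Y_{\lambda_1}$.

We have $L\not\subset S$. Otherwise $L$ would be a component of $\Theta$
through a node of $C$, hence a component of $C$, contrary to Proposition
\ref{prop:lc} (i). So $L\cap S=\{z,\ol z\}$, and the above curves form a
non-constant family. Applying $\sigma$ if necessary, we find in any
neighborhood of $L$ uncountably many curves on $D$ through one point. Among
their lifts to the normalization of $D$, there are two distinct curves which
meet and are numerically equivalent. These have positive self-intersection in
Mumford's sense.

A further critical node would lie on a twistor line disjoint from $L$. The
normalization of $D$ would then contain two disjoint curves of positive
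self-intersection. This contradicts the Hodge index theorem.
\end{proof}

\begin{lemma}\label{lem:equal}
In the situation of Lemma \ref{lem:two}, if $z=C_j\cap C_{j+1}$, then
$\ord_{E_j}t=\ord_{E_{j+1}}t$.
\end{lemma}

\begin{proof}
Regard $t$ as a meromorphic function on $\ms Y$ near $\ms G$. Its zero divisor
consists of the components $\ms G_i$ of $\ms G$, with multiplicities $l_i$, and
of components contained in $S_1\times\DD$. Since $S_1\cap Y'_\lambda$ does not
depend on $\lambda$, the latter meet $\ms G$ only in constant sections
$\{p\}\times\DD$, where $p$ lies over a zero of $\alpha|_C$. By ($*$), the
polar divisor of $t$ does not meet $\Gamma_\lambda$ for general $\lambda$.
After shrinking $\DD$, it meets $\ms G$ at most in the central fiber.

Let $s_i$ be a local equation of $\ms G_i$ at a general point of its central
fiber. We define $o_i$ to be the order of $(t/s_i^{l_i})|_{\ms G_i}$ along
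$\tau=0$. Let $(l,o)$ and $(l',o')$ be the numbers attached to the two
branches at a node of $\Gamma_{\lambda_1}$.

At a node of type (b), pass to the smooth cyclic cover, with coordinates
$(\xi,\xi',\tau)$ such that $\ms G=\{\xi\xi'=0\}$. There
$t=\xi^l\xi'^{\,l'}Q/P$ with $P,Q$ holomorphic. On each branch, $Q$ vanishes at
most on the $\tau$-axis, and $P$ at most on $\tau=0$. So both $-o$ and $-o'$
are equal to the order of $P(0,0,\tau)$. Thus $o_i$ is constant along each of
the two arcs. Since $t$ is real and $\sigma$ exchanges the arcs, all the $o_i$
are equal.

Now consider the critical point over $z$, with the branches
$\ms G_+=\{x=s=0\}$ and $\ms G_-=\{x'=s=0\}$. Here $l$ and $l'$ are the orders
of $t$ along $E_j$ and $E_{j+1}$, because $\ms Y\to Z_1$ is an open embedding
outside $S_1$. Near a point of the $\tau$-axis with $\tau\ne0$, the functions
$(x,x',\tau)$ are coordinates on $\ms Y$, and
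$$t=x^lx'^{\,l'}\big(a(\tau)+O(x,x')\big),\qquad s=xx'/\zeta$$
with $a(\tau)\ne0$. The function $s$ is a local equation of $\ms G_+$ wherever
$x'\ne0$. So the restriction of $x'^{\,l-l'}t/s^l$ to $\ms G_+$ is a
meromorphic function with divisor $o\cdot\{\tau=0\}$. Hence it is $\tau^o$
times a unit. Its value on the $\tau$-axis is $a(\tau)\zeta(0,0,0,\tau)^l$.
By Lemma \ref{lem:family} (c), and by the same argument on $\ms G_-$, we get
$$o=\ord_{\tau=0}a+l,\qquad o'=\ord_{\tau=0}a+l'.$$
As $o=o'$, we conclude that $l=l'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eleven}]
By the last two lemmas, each split value outside $\Lambda$ gives two nodes
$C_j\cap C_{j+1}$ with $\ord_{E_j}t=\ord_{E_{j+1}}t$. Different values give
different nodes. For general $\lambda$, there are two nodes of $\Gamma_\lambda$
over each of them. They are smooth points of $Y'_\lambda$, and $t$ has the same
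order along their two branches. By ($*$), there are at most $12/4=3$ split
values outside $\Lambda$. Since $|\Lambda|\le8$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $n\ge5$. In the exceptional case \eqref{exc} we have
$\rk\Cl(U)\le1$. By \eqref{split}, at most $5$ split curves have
$\deg_y\varphi_C>0$. Each of the others is a curve $u=\lambda$ for a split
value $\lambda$, so $r\le16$ by Proposition \ref{prop:eleven}. Together with
Proposition \ref{prop:r}, this shows that $\rk\Cl(U)+r\le18$ in all cases.
Lemma \ref{lem:rank} and Proposition \ref{prop:MW} now give $n\le36$.
\end{proof}

\end{document}
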